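# Which exchangeable copulas satisfy the simplifying assumption? A classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Keywords.** Pair copula, simplifying assumption, exchangeability, conditional distribution, classical Yang–Baxter equation

**Abstract.** Most applications of vine copulas rest on the simplifying assumption. Which dependence models actually satisfy it has been settled only within special families, such as Archimedean copulas and normal scale mixtures. We settle the question for all exchangeable copulas with a sufficiently smooth positive density, in every dimension $d\ge3$. Such a copula is simplified along some regular vine if and only if it is Gaussian, Student $t$, or the copula of randomly signed gamma variables divided by a common gamma variable. The last family has three parameters and contains the Clayton copulas with positive parameter. The proof shows that the velocity of the conditional quantiles, suitably normalized, solves a form of the classical Yang–Baxter equation, and determines all solutions that come from copulas. It follows that the Gaussian copulas are the only tail independent simplified members of the class, and that every member outside the three families is bounded away from all simplified vines in total variation. We also determine when the copula recursion for Bayesian predictive distributions generates an exchangeable sequence.

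## 1. Introduction

A pair-copula construction assembles a $d$-dimensional copula from $d(d-1)/2$ bivariate ones, arranged along a regular vine [1, 2, 9]. It becomes tractable once the conditional copulas involved are not allowed to vary with the values of the conditioning variables. This is the *simplifying assumption*. Copulas satisfying it are easy to write down, because the pair-copulas can be chosen freely. It is much harder to tell whether a model arising in some other way satisfies it, and this is what decides how restrictive the assumption is.

The question goes back to Hobæk Haff, Aas and Frigessi [8]. The closest earlier results are due to Stöber, Joe and Czado [16]. They singled out the Clayton family among Archimedean copulas, and the Student $t$ family, with its Gaussian limit, among normal scale mixtures. Both proofs start from a generator, a function of one variable that describes the whole model.

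Mroz, Fuchs and Trutschnig [11] took a topological view, in response to questions of Nagler and Czado [13]. They proved that three-dimensional simplified copulas are dense for the uniform metric and nowhere dense for total variation. They also introduced *universally simplified* copulas, all of whose conditional copulas are constant, and showed that even these are uniformly dense. Such results do not say which copulas are simplified. The recent survey [12] still names only the Gaussian, Student $t$ and Clayton copulas among the standard copula families. Is this list short because few families have been examined, or because there is little else to find?

We answer this question for exchangeable copulas. These include all Archimedean copulas, the copulas of conditionally i.i.d. observations, and the symmetric members of the elliptical, extreme-value, Archimax and Liouville classes. We assume no generator and no latent structure, only positivity and a few derivatives inside the unit cube. The main result (Theorem 3.2) is that **only three families occur, with one, two and three real parameters**. A simplified vine has $d(d-1)/2$ free functions of two variables. Exchangeability removes all of this freedom except for these parameters, already in dimension three.

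The proof studies the velocity with which the conditional quantiles of one coordinate move when another coordinate varies. Conditioning on two coordinates in either order must give the same result. After a suitable normalization, this turns into a quadratic differential equation for the velocity alone (Theorem 4.3). We solve the equation near the diagonal and then show that the local solution determines the whole copula.

The result does not cover non-exchangeable copulas or densities that vanish on part of the cube. In particular, it does not contain the parts of [16] that concern negative Clayton parameters or general correlation matrices. Example 3.4 shows that the conclusion fails without positivity, smoothness or exchangeability.

Section 2 fixes notation, and Section 3 presents the three families and the main theorem. Sections 4 and 5 work in dimension three: the first derives the equation and the second solves it. Section 6 passes to arbitrary dimension and draws consequences for tail dependence, approximation and Bayesian prediction. Three auxiliary arguments are placed in the appendix.

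## 2. Notation and preliminaries

Let $d\ge3$ and $\mathbb J=(0,1)$. For a $d$-dimensional copula $C$ we write $\mathbf U=(U_1,\dots,U_d)\sim C$. Its measure is $\mu_C$, and its margin for an index set $L$ is $C_L$. The independence copula is $\Pi$, the uniform metric is $d_\infty$, and $TV(C,S)=\sup_E|\mu_C(E)-\mu_S(E)|$. A copula is *exchangeable* if it is invariant under all permutations of its arguments.

Suppose that the conditional univariate distribution functions of $C$ are continuous, as they are when $C$ has a density. The conditional law of $(U_i,U_j)$ given $\mathbf U_L=\mathbf t$ then has a unique copula $C^{\mathbf t}_{ij;L}$ for $\mu_{C_L}$-almost every $\mathbf t$.

The edges of a regular vine carry labels $(i,j;L)$, and every size $|L|\in\{0,\dots,d-2\}$ occurs [2]. We call $C$ *simplified along the vine* if $\mathbf t\mapsto C^{\mathbf t}_{ij;L}$ is almost everywhere constant for every edge. Following [11], we call $C$ *universally simplified* if, for every $L$, the conditional copula of the remaining coordinates given $\mathbf U_L$ is almost everywhere constant.

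An exchangeable copula $C$ will be called *regular* if the following conditions hold.

- **(R1)** $C$ has a continuous positive density $c$ on $\mathbb J^d$.
- **(R2)** The bivariate margin $B=C_{12}$ is of class $C^3$ on $\mathbb J^2$, with $\partial_1\partial_2B>0$.
- **(R3)** The function $G(s,t,y)=\mathbb P(U_3\le y\mid U_1=s,U_2=t)$ has a version of class $C^1$ on $\mathbb J^3$, with $\partial_3G>0$.

Nothing is required at the boundary of the cube, so unbounded densities and tail dependence are allowed. An exchangeable copula is regular if it and its margins are smooth with positive densities on the open cubes. It is also regular if it is a simplified vine whose pair-copulas are of class $C^3$ with positive densities on $\mathbb J^2$.

Gamma variables always have unit scale. We write $\beta'(a,b)$ for the law of the ratio of independent gamma variables with shapes $a$ and $b$. Its density is proportional to $x^{a-1}(1+x)^{-a-b}$ on $(0,\infty)$.

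## 3. Exchangeable simplified copulas

**Example 3.1.** The following copulas are exchangeable and universally simplified.

1. The *Gaussian copula* with all correlations equal to $\rho\in(-\frac1{d-1},1)$. The value $\rho=0$ gives $\Pi$.
2. The *Student $t$ copula* with the same correlation matrix and $\nu>0$ degrees of freedom.
3. The *gamma ratio copula* with parameters $a,b>0$ and $\theta\in[0,1]$. This is the copula of
$$X_i=\varepsilon_i\,Y_i/Y_0,\qquad i=1,\dots,d,$$
where all variables on the right are independent, $Y_0$ is gamma with shape $b$, the other $Y_i$ are gamma with shape $a$, and $\mathbb P(\varepsilon_i=1)=\theta=1-\mathbb P(\varepsilon_i=-1)$.

In the first two cases the conditioning values affect only locations and scales [16]. In the third case, given $\mathbf X_L$, the variable $(1+\sum_{l\in L}|X_l|)Y_0$ is gamma with shape $b+|L|a$. The conditioning values therefore affect only the scale of the other coordinates.

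The density of a gamma ratio copula is proportional to
$$\Big(1+\sum_i|x_i|\Big)^{-da-b}\prod_i(1+|x_i|)^{a+b},$$
where $x_i$ is the $u_i$-quantile of $X_1$. It is continuous and positive. For $\theta=1$ we obtain the copula of the inverted Dirichlet distribution [17]. The choice $a=1$, $\theta=0$ gives the Clayton copula with parameter $1/b$. The choice $a=\theta=\frac12$ gives the Student $t$ copula with $\rho=0$ and $\nu=2b$.

Our main result says that there are no other regular examples.

**Theorem 3.2.** *Let $d\ge3$ and let $C$ be a regular exchangeable $d$-dimensional copula. The following statements are equivalent.*

- *(a) $C$ is simplified along at least one regular vine.*
- *(b) $C$ is universally simplified.*
- *(c) $C$ is a Gaussian, Student $t$ or gamma ratio copula as in Example 3.1.*

The first two families are regular, and so is the third for $\theta\in\{0,1\}$. For $a<\frac12$ it is regular for every $\theta$, so the third parameter is really needed. Indeed, for $0<\theta<1$ replace $x$ by $\theta x^a$ if $x\ge0$ and by $-(1-\theta)|x|^a$ if $x<0$. In the new variable $|x|$ is of class $C^2$. The conditional laws are rescalings, by $(1+\sum_{l\in L}|x_l|)^a$, of fixed laws with positive $C^2$ densities, which gives (R2) and (R3).

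Example 3.1 shows that (c) implies (b), and (b) clearly implies (a). The next implication is also elementary.

**Lemma 3.3.** *In Theorem 3.2, (a) implies (b).*

*Proof.* By exchangeability, all bivariate conditional copulas given $n$ coordinates equal one copula $A_n$. Let $H_n(u,\cdot)$ be the conditional distribution function under $A_n$ given the first coordinate $u$. Let $F_n(\cdot\mid u_{1:n})$ be the conditional distribution function of any further coordinate given $U_{1:n}=u_{1:n}$. Then, almost everywhere,
$$F_{n+1}(y\mid u_{1:n+1})=H_n\big(F_n(u_{n+1}\mid u_{1:n}),\,F_n(y\mid u_{1:n})\big).\tag{3.1}$$

Fix $l$ and put $\tilde U_j=F_l(U_j\mid U_{1:l})$ for $j>l$. Induction on $n\ge l$ in (3.1) shows that $F_n(y\mid U_{1:n})$ is a fixed function of $F_l(y\mid U_{1:l})$ and $\tilde U_{l+1},\dots,\tilde U_n$. Thus the conditional law of $\tilde U_{n+1}$ given $U_{1:n}$ depends only on $\tilde U_{l+1},\dots,\tilde U_n$. Hence $(\tilde U_{l+1},\dots,\tilde U_d)$ is independent of $U_{1:l}$, and exchangeability gives (b). ∎

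Before proving that (b) implies (c), we look at the role of the hypotheses.

**Example 3.4.**

1. *Positivity.* The Clayton copulas with negative parameter are exchangeable and simplified [16].
2. *Smoothness.* Let $X_i=Y_i/Y_0$ with independent standard uniform $Y_0,\dots,Y_d$. Any $n$ of the $X_i$ have density $(n+1)^{-1}\max(1,x_1,\dots,x_n)^{-n-1}$ on $(0,\infty)^n$. Conditioning values affect only the scale, so the copula is universally simplified. Its density is continuous and positive. Its bivariate density equals $4/3$ on $(0,\frac12)^2$, so it belongs to none of the three families.
3. *Exchangeability.* Attach independent gamma variables $Y_v$ to the vertices of a tree, and the ratio $Y_u/Y_v$ to each edge $(u,v)$. Conditioning on some edges fixes the proportions inside each cluster joined by these edges. The cluster totals remain independent gamma variables, and each remaining ratio is a constant multiple of a ratio of totals. Every tree therefore gives a universally simplified copula with a smooth positive density.

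## 4. A functional equation for the bivariate margin

From here to the end of Section 6.1, $C$ is regular, exchangeable and universally simplified. Put
$$h=\partial_1B,\qquad w=-\frac{\partial_1h}{\partial_2h}.$$
For almost every $s$, the function $h(s,\cdot)$ is the conditional distribution function of $U_2$ given $U_1=s$. The function $w$ is of class $C^1$, and $h$ is constant along the solutions of $dy/ds=w(s,y)$. Thus $w$ is the velocity of the conditional quantiles.

On $\mathbb J^n$, for $2\le n\le d$, consider the vector fields
$$V_j=\partial_j+\sum_{i\ne j}w(u_j,u_i)\,\partial_i .$$

**Lemma 4.1.** *The function $c(\mathbf u)/\prod_{i\ge2}\partial_2h(u_1,u_i)$ is constant along the integral curves of $V_1$. Moreover, $V_1G=V_2G=0$ on $\mathbb J^3$. The first assertion does not need (R3).*

*Proof.* The map $\mathbf u\mapsto(u_1,h(u_1,u_2),\dots,h(u_1,u_n))$ is a diffeomorphism onto an open set. It turns $V_1$ into the first coordinate field.

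In these coordinates the quotient in the lemma is the density of the conditional copula given $U_1=u_1$. It thus agrees almost everywhere with a function that does not depend on $u_1$. By (3.1), the same holds for $G$. Both functions are continuous, so they are locally independent of $u_1$. Finally, $G(s,t,y)=G(t,s,y)$, which gives $V_2G=0$. ∎

**Lemma 4.2.** *For all $s,t\in\mathbb J$ we have $w(s,s)<1$ and $w(s,t)w(t,s)\ne1$.*

*Proof.* Put $r(s)=w(s,s)$, $D(s,t)=1-w(s,t)w(t,s)$ and $g_i=\partial_iG/\partial_3G$. At $(s,t,y)$, Lemma 4.1 gives
$$g_1+w(s,t)g_2+w(s,y)=0,\qquad w(t,s)g_1+g_2+w(t,y)=0.$$
Setting $y=s$ and eliminating $g_2$ yields
$$D(s,t)\big(1+g_1(s,t,s)\big)=1-r(s).\tag{4.1}$$

Suppose that $r(s)=1$. At $(s,s,s)$ symmetry gives $g_1=g_2$, so both equal $-\frac12$. By (4.1), $D(s,t)=0$ for all $t$ near $s$. Interchanging $s$ and $t$ in (4.1) then gives $r(t)=1$. Thus $\{r=1\}$ is open and closed, and either $r<1$ everywhere or $r\ge1$ everywhere.

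The diagonal $\delta(s)=B(s,s)$ satisfies $\delta''(s)=2\,\partial_2h(s,s)(1-r(s))$. If $r\ge1$, then $\delta$ is concave, so $\delta(s)\ge s$. This forces $U_1=U_2$ almost surely, which is impossible. Hence $r<1$, and (4.1) shows that $D\ne0$. ∎

We can now introduce the normalization on which the proof depends:
$$K(s,y)=\frac{w(s,y)}{1-w(s,s)},\qquad \kappa(s)=K(s,s).$$
The function $K$ is of class $C^1$. We have $1+\kappa>0$ and $w(s,y)=K(s,y)/(1+\kappa(s))$. For a $C^1$ function $\eta$ set
$$\mathcal L_\eta K(s,y)=\eta(s)\,\partial_1K(s,y)+\eta(y)\,\partial_2K(s,y)+\big(\eta'(s)-\eta'(y)\big)K(s,y).$$

**Theorem 4.3.** *For all $s,t,y\in\mathbb J$,*
$$\frac{\partial}{\partial t}\big[K(s,t)K(t,y)\big]=\mathcal L_{K(t,\cdot)}K(s,y).\tag{4.2}$$

*Proof.* Let $E_{s,t}(y)$ be the left side minus the right side. Multiplying $V_1$ by $1+\kappa(s)$ and $V_2$ by $1+\kappa(t)$ gives
$$\begin{aligned}W_1&=(1+K(s,s))\,\partial_s+K(s,t)\,\partial_t+K(s,y)\,\partial_y,\\ W_2&=K(t,s)\,\partial_s+(1+K(t,t))\,\partial_t+K(t,y)\,\partial_y .\end{aligned}$$
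Computing the three components of the commutator, we find
$$[W_1,W_2]-\partial_2K(t,s)\,W_1+\partial_2K(s,t)\,W_2=E_{s,t}(s)\,\partial_s+E_{s,t}(t)\,\partial_t+E_{s,t}(y)\,\partial_y.\tag{4.3}$$
Call this field $W_3$. By Lemmas 4.1 and A.1, all three fields annihilate $G$.

Fix $s$ and $t$. The $(s,t)$-parts of the three fields do not depend on $y$, and those of $W_1,W_2$ are linearly independent by Lemma 4.2. So there are numbers $\lambda_1,\lambda_2$, independent of $y$, such that $W_3-\lambda_1W_1-\lambda_2W_2$ is a multiple of $\partial_y$. Since $\partial_3G>0$, this multiple is zero. Comparing the $y$- and $s$-components gives
$$\begin{aligned}E_{s,t}(y)&=\lambda_1K(s,y)+\lambda_2K(t,y)\quad\text{for every }y,\\ E_{s,t}(s)&=\lambda_1(1+K(s,s))+\lambda_2K(t,s).\end{aligned}$$
Taking $y=s$ shows that $\lambda_1=0$. In the same way, $y=t$ gives $\lambda_2=0$. Hence $E_{s,t}=0$. ∎

**Remark 4.4.** For a test function $u$, regard $Ku=\int u(s)K(s,\cdot)\,ds$ as a vector field on $\mathbb J$. Then (4.2) reads
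$$[Ku,Kv]=K\big((Ku)v'-(Kv)u'\big).$$
This is Kupershmidt's operator form of the classical Yang–Baxter equation [10], for vector fields acting on functions. Commutation relations of a similar shape, with poles on the diagonal, occur for Loewner evolutions [5] and Gibbons–Tsarev structures [14]. A different link between Yang–Baxter maps and independence properties was found in [15]. We use no results from these papers.

We record three consequences of (4.2). Define
$$P(s,y)=K(s,y)K(y,s),\qquad \Theta(s,t,y)=K(s,t)K(t,y)K(y,s)+K(y,t)K(t,s)K(s,y).$$
Setting $y=s$ in (4.2) gives
$$\partial_tP(s,t)=K(t,s)\,\kappa'(s).\tag{4.4}$$
Applying (4.2) to both summands of $\Theta$ gives
$$\partial_t\Theta(s,t,y)=K(t,s)\,\partial_1P(s,y)+K(t,y)\,\partial_2P(s,y).\tag{4.5}$$
Finally, fix $t_0$ and put $\eta_t=\int_{t_0}^tK(r,\cdot)\,dr$, a $C^1$ function on $\mathbb J$. Integrating (4.2) gives
$$\mathcal L_{\eta_t}K(s,y)+K(s,t_0)K(t_0,y)=K(s,t)K(t,y).\tag{4.6}$$
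In particular, the left side of (4.6) has rank at most one: it is a function of $s$ times a function of $y$.

## 5. Solving the functional equation

A *chart* is a $C^2$ diffeomorphism $\varphi$ from an open interval $T\subseteq\mathbb J$ onto an interval $\Lambda\subseteq\mathbb R$. In the coordinates $x=\varphi(s)$, $z=\varphi(y)$, we represent $K$ by $K(s,y)\varphi'(y)/\varphi'(s)$, and similarly for $w$. A vector field $\eta$ is represented by $\eta(y)\varphi'(y)$. The functions $h$, $\kappa$ and $P$ receive no factor. By the chain rule, (4.2)–(4.6) keep their form.

The next two lemmas lead from $K$ back to the copula. They are proved in the appendix.

**Lemma 5.1.** *Suppose that, in some chart, $w$ extends to a smooth function on $\Lambda\times\mathbb R$. If a finite endpoint $e$ of $\Lambda$ corresponds to the endpoint $0$ or $1$ of $\mathbb J$, then $w(x,e)=0$ for all $x\in\Lambda$.*

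**Lemma 5.2.** *Let $\varphi:T\to\Lambda$ be a chart, and let $f$ be the density of $(\varphi(U_1),\varphi(U_2))$ given $U_1,U_2\in T$.*

1. *If $\Lambda=\mathbb R$ and $K$ is constant in the chart, then $f$ is Gaussian.*
2. *If $\Lambda=\mathbb R$ and $K(x,z)=(\rho+xz)/(1-\rho)$ with $\rho<1$ and $\rho\ne0$, then $\rho>-1$ and $f\propto(1-\rho^2+x^2-2\rho xz+z^2)^{-(\nu+2)/2}$ for some $\nu>0$.*
3. *If $\Lambda=(0,\infty)$ and $K(x,z)=z$, then $f\propto(xz)^{a-1}(1+x+z)^{-2a-b}$ for some $a,b>0$.*

Passing to the survival copula preserves our hypotheses and the three families. We use this symmetry freely.

### 5.1. Constant $\kappa$

**Lemma 5.3.** *If $\kappa$ is constant, then $K$ has rank at most one and $B$ is the Gaussian copula with correlation $\rho=\kappa/(1+\kappa)$.*

*Proof.* By (4.4), $P\equiv\kappa^2$. By (4.5), $\Theta(s,t,y)=\Theta(s,s,y)=2\kappa^3$.

Suppose first that $\kappa\ne0$. The two summands of $\Theta$ have product $\kappa^6$, so both equal $\kappa^3$. Fix $t$ and put $\xi=K(t,\cdot)$, which has no zeros. Then $K(s,y)=\kappa\,\xi(y)/\xi(s)$. In a chart on $\mathbb J$ with $\varphi'=1/|\xi|$ we have $K\equiv\kappa$ and $w\equiv\rho$. Lemma 5.1 gives $\Lambda=\mathbb R$, and Lemma 5.2(1) shows that $B$ is Gaussian. Its correlation is the slope $\rho$ of the conditional quantiles.

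Now let $\kappa=0$. Then $\partial_1^2B\cdot\partial_2^2B\equiv0$, and $\partial_1^2B$ vanishes on the diagonal. On the open set $O=\{\partial_1^2B\ne0\}$, the function $B$ is locally affine in $y$, and hence so is $\partial_1^2B$.

Suppose that $(s_0,y_0)\in O$, where we may assume $y_0<s_0$. For $s$ near $s_0$, consider the component of $\{y:(s,y)\in O\}$ containing $y_0$. Its right endpoint is at most $s$. On this component $\partial_1^2B(s,\cdot)$ is a nonzero affine function vanishing at the right endpoint. It cannot vanish at the left endpoint too, so the left endpoint is $0$.

It follows that $B(s,y)=y\,g(s)$ for $y\le y_0$ and $s$ near $s_0$, with $g$ of class $C^3$. But then $\partial_1^2B(s_0,y)\to0$ as $y\to0$, which gives the affine function a second zero. Hence $O$ is empty and $B=\Pi$. ∎

### 5.2. Local solutions

If $\kappa$ is not constant, the open set $\Omega=\{s:\kappa(s)\kappa'(s)\ne0\}$ is nonempty.

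**Lemma 5.4.** *Every component $T$ of $\Omega$ is of one of the following two types.*

- *(I) The function $\kappa$ is a chart on $T$, and in this chart $K(x,z)=z$.*
- *(II) In some chart on $T$, the function $K$ equals $k(x,z)=a_0+a_1(x+z)+a_2xz$, where $a_0a_2\ne a_1^2$.*

*Proof.* The map $\kappa$ is a $C^1$ diffeomorphism from $T$ onto an interval $\Lambda$ not containing $0$. Regard $P$ as a function of $x=\kappa(s)$ and $z=\kappa(y)$. By (4.4),
$$P_x=K(s,y)\,\frac{\kappa'(y)}{\kappa'(s)},\qquad P_xP_z=P,\qquad P(x,x)=x^2.\tag{5.1}$$
Again by (4.4), the right side of (4.5) equals $P_x\,\partial_tP(s,t)+P_z\,\partial_tP(y,t)$. We have $\Theta(s,s,y)=2xP$ and $\Theta(s,y,y)=2zP$. Integrating from $t=y$ to $t=s$ therefore gives
$$2(x-z)P=(x^2-P)P_x+(P-z^2)P_z.\tag{5.2}$$

*Step 1: factorization.* Let $\Lambda'\subseteq\Lambda$ be an open interval with $P>0$ on $\Lambda'\times\Lambda'$. On this square, let $R$ be the square root of $P$ with the same sign as $x$, and put $m=2R_x$. By (5.1), $m\ne0$ and $2R_z=1/m$. Define
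$$F_\pm=(x\pm R)m-(R\pm z),\qquad N=xz-R^2,\qquad D_\pm=x+z\pm2R.$$
Equation (5.2) is equivalent to $F_-F_+=0$. Expanding also gives the identities
$$2N=(x+R)F_--(x-R)F_+,\tag{5.3}$$
$$D_\pm\,dN-N\,dD_\pm=F_\pm\Big(-(R\pm z)\,dx+\frac{x\pm R}{m}\,dz\Big).\tag{5.4}$$

*Step 2: $F_-$ vanishes identically.* Neither $D_+$ nor $x+R$ has zeros. On a component of the open set $\{F_-\ne0\}$ we have $F_+=0$. By (5.3) and (5.4),
$$\frac{N}{D_+}=\frac{(x+R)F_-}{2D_+}$$
is a nonzero constant there. The component can therefore have no boundary point in the square, so it is the whole square. This contradicts $N=0$ on the diagonal.

*Step 3: integration.* If $N=D_-=0$ at a point, then $x=z$. By (5.4), the direction of the vector $(N,D_-)$ is constant on $\{x<z\}$. Both entries are symmetric in $x$ and $z$. Hence either $D_-\equiv0$, or $N\equiv\alpha D_-$ for some $\alpha\in\mathbb R$.

The second identity says that $(R-\alpha)^2=(x-\alpha)(z-\alpha)$, which forces $\alpha\notin\Lambda'$. With $\epsilon$ the sign of $x-\alpha$, the two alternatives are
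$$R=\frac{x+z}2\qquad\text{or}\qquad R=\alpha+\epsilon\sqrt{(x-\alpha)(z-\alpha)}.\tag{5.5}$$

In both cases $R$ lies between $x$ and $z$. Fix $x_0<x_1$ in $\Lambda$, and consider the set of $x\in[x_0,x_1]$ such that $P>0$ on $[x_0,x]^2$. It is nonempty and relatively open. It is also closed, since $P\ge\min(x_0^2,x_1^2)$ on every such square. Hence $P>0$ on $\Lambda^2$, and we may take $\Lambda'=\Lambda$.

*Step 4: the two types.* By (5.1), $K$ is represented by $P_x=mR$ in the coordinate $\kappa$. The first alternative in (5.5) gives $(x+z)/2$. The second gives $z$ if $\alpha=0$. If $\alpha\ne0$, it gives $\alpha+\epsilon xz$ after passing to the coordinate $\sqrt{|\kappa-\alpha|}$.

It remains to see that the coordinate $\varphi$ used is of class $C^2$. If $\tilde K$ is the polynomial just found, then
$$K(s,y)\varphi'(y)=\varphi'(s)\,\tilde K(\varphi(s),\varphi(y)).$$
Since $K$ has no zeros on $T^2$, fixing $s$ shows that $\varphi'$ is of class $C^1$. ∎

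### 5.3. The Student case

**Lemma 5.5.** *If some component $T$ of $\Omega$ is of type (II), there is an increasing chart $\mathbb J\to\mathbb R$ to which Lemma 5.2(2) applies. In particular, $B$ is a Student $t$ copula.*

*Proof.* Let $\varphi$ be the chart on $T$, and write $k(x,z)=\ell_0(x)+\ell_1(x)z$. The functions $\ell_0,\ell_1$ form a basis of the affine functions. Fix $t_0\in T$ and put $x_0=\varphi(t_0)$ and $\ell=k(x_0,\cdot)$. Then $\ell,\ell_1$ is also a basis.

Let $t\in\mathbb J$ be arbitrary. Express $s,y\in T$ in the chart, leaving $t$ unchanged. Equation (4.6) becomes
$$\mathcal L_{\eta_t}k(x,z)+\ell(x)\ell(z)=u_t(x)v_t(z),\qquad v_t=\partial_t\eta_t,\tag{5.6}$$
where $u_t(x)=K(s,t)/\varphi'(s)$ and $v_t(z)=K(t,y)\varphi'(y)$.

We claim that $\eta=\eta_t$ is affine. We have
$$\mathcal L_\eta k=(\eta\ell_0)'(x)+z\,(\eta\ell_1)'(x)+\ell_1(x)\big(\eta(z)-z\eta'(z)\big)-\ell_0(x)\eta'(z).$$
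Taking second differences in both variables annihilates the left side of (5.6). So at least one of $u_t,v_t$ is affine. If $u_t$ is affine, then $\eta'$ and $(x\eta)'$ are affine. If $v_t$ is affine, then $\eta'$ and $\eta-z\eta'$ are affine. Either pair of conditions proves the claim.

Write $\eta_t=p(t)\ell+q(t)\ell_1$, where $p,q\in C^2(\mathbb J)$. In the basis $\ell,\ell_1$, the left side of (5.6) has coefficient matrix
$$\begin{pmatrix}1&p\\p&2q\end{pmatrix}.$$
Its rank is one, so $2q=p^2$. With $\Phi(t)=x_0+p(t)$ we obtain
$$u_t(x)v_t(z)=k(x,\Phi(t))\,k(\Phi(t),z),\qquad v_t=\Phi'(t)\,k(\Phi(t),\cdot).$$
The function $k(\Phi(t),\cdot)$ is never identically zero, so $\Phi'$ has no zeros. For $t\in T$ the second formula gives $\Phi'=\varphi'$ and $\Phi=\varphi$. Thus $\Phi$ is a chart on all of $\mathbb J$. In this chart $K=k$ whenever at least one argument lies in $\varphi(T)$.

Now use (4.2) in this chart, with $t\in\varphi(T)$ and arbitrary $x,z$. The polynomial $k$ also solves (4.2), so $\mathcal L_{k(t,\cdot)}(K-k)=0$. The functions $k(t,\cdot)$ span the affine functions. Hence $K-k$ is annihilated by both $\partial_x+\partial_z$ and $x\partial_x+z\partial_z$. Its gradient vanishes off the diagonal, and therefore $K=k$ everywhere.

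Since $k(\cdot,e)$ is never identically zero, Lemma 5.1 gives $\Phi(\mathbb J)=\mathbb R$. The inequality $1+k(x,x)>0$ on $\mathbb R$, together with $a_0a_2\ne a_1^2$, forces $a_2>0$. After an affine change of variable the chart is increasing and $k=\alpha+(1+\alpha)xz$, where $\alpha>-1$ and $\alpha\ne0$. Put $\rho=\alpha/(1+\alpha)$. ∎

### 5.4. The gamma ratio case

**Lemma 5.6.** *Suppose that $\Omega$ is nonempty and all its components are of type (I). Then $\kappa\ge0$, the function $K$ has rank one, and $B$ is a gamma ratio copula.*

*Proof.* *Step 1: a single component.* Let $T$ be a component and put $\xi=\kappa/\kappa'$. Type (I) means that $K(s,y)=\kappa'(s)\xi(y)$ on $T^2$.

If $e\in\mathbb J$ is an endpoint of $T$, then $\kappa(e)\kappa'(e)=0$ and $\kappa'(s)\kappa(e)=K(s,e)\kappa'(e)$ for $s\in T$. Hence $\kappa(e)=0$. In the chart $\kappa$ we have $w=z/(1+x)$. Together with Lemma 5.1, this shows that $0$ is the only possible finite endpoint of $\kappa(T)$. Since $\kappa>-1$, we get $\kappa(T)=(0,\infty)$.

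It follows that $T$ is $\mathbb J$, $(0,e)$ or $(e,1)$. Moreover, $\kappa\ge0$ on $\mathbb J$, since otherwise $\Omega$ would contain a point with $\kappa<0$.

Let $a,b$ be given by Lemma 5.2(3). Conditionally on $U_1,U_2\in T$, both $\kappa(U_1)$ and $\kappa(U_2)$ have law $\beta'(a,b)$. The ratio $\kappa(U_2)/(1+\kappa(U_1))$ has law $\beta'(a,a+b)$. Integrating $w$ gives
$$h(s,y)=H\Big(\frac{\kappa(y)}{1+\kappa(s)}\Big)\qquad\text{on }T^2$$
for some function $H$. Thus $\mathbb P(U_2\in T\mid U_1=s)$ is constant for $s\in T$, and $\kappa(U_1)$ has law $\beta'(a,b)$ given only $U_1\in T$. Since $U_1$ is uniform, this yields
$$\xi=\mathrm{const}\cdot\kappa^a(1+\kappa)^{-a-b},\qquad \xi'=a-\frac{(a+b)\kappa}{1+\kappa}\qquad\text{on }T.\tag{5.7}$$

If $T=\mathbb J$, the lemma follows with $\theta\in\{0,1\}$. Otherwise we may assume that $T=(e,1)$. Then $\kappa(e)=\kappa'(e)=0$, because $\kappa\ge0$.

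*Step 2: conditioning on a point outside $T$.* In the chart $\log\kappa$ on $T$ we have $K(x,z)=\exp(x)$. For $t_0\in T$ and any $t\in\mathbb J$, the left side of (4.6) is
$$\exp(x)\big[\eta_t(x)+\eta_t'(x)+\kappa(t_0)-\eta_t'(z)\big].$$
A sum of a function of $x$ and a function of $z$ has rank at most one only if one of them is constant. So either $\eta_t'$ or $\eta_t+\eta_t'$ is constant. In the original coordinate on $T$, this means that
$$\eta_t=(p+q\log\kappa)\,\xi\qquad\text{or}\qquad\eta_t=p\,\xi+q/\kappa',$$
with $p,q$ depending on $t$. Both $\eta_t$ and $\eta_t'$ are bounded near $e$. By (5.7) and $\kappa'(e)=0$, this forces $q=0$ in either case.

Put $\gamma(t)=p(t)+\kappa(t_0)$. Then $\gamma\in C^2(\mathbb J)$ and $\gamma=\kappa$ on $T$. The definition of $\eta_t$ and (4.6) give, for $s,y\in T$ and $t\in\mathbb J$,
$$K(t,y)=\gamma'(t)\xi(y),\qquad K(s,t)\gamma'(t)=\gamma(t)\kappa'(s).\tag{5.8}$$
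Thus $P(s,t)=\gamma(t)\kappa(s)$, and (4.4) gives $K(s,t)\kappa'(t)=\gamma(t)\kappa'(s)$. Comparing with (5.8), we find
$$\gamma(t)\ne0\quad\Longrightarrow\quad\gamma'(t)=\kappa'(t)\ne0.\tag{5.9}$$

*Step 3: using the uniform margins.* Let $\sigma>0$ solve $\sigma'/\sigma=\gamma'/(1+\kappa)$ on $\mathbb J$, with $\sigma=1+\kappa$ on $T$. By (5.8),
$$h(t,y)=H\big(\kappa(y)/\sigma(t)\big)\qquad\text{on }\mathbb J\times T.$$
So the event $\{U_2\in T\}$ is independent of $U_1$. Given this event, $\kappa(U_2)=\sigma(U_1)Z$, where $Z\sim\beta'(a,a+b)$ is independent of $U_1$.

By Step 1, this product has law $\beta'(a,b)$ whether or not we also condition on $U_1\in T$. The characteristic function of $\log Z$ is
$$\tau\mapsto\frac{\Gamma(a+i\tau)\,\Gamma(a+b-i\tau)}{\Gamma(a)\,\Gamma(a+b)},$$
which has no zeros. Hence $\sigma(U_1)$ has the same law with and without conditioning on $U_1\in T$. Consequently,
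$$\sigma(U_1)-1\sim\beta'(a,b)\quad\text{given }U_1<e.\tag{5.10}$$

This law has no atoms, so $\gamma$ is not constant on any subinterval of $(0,e)$. We have $\gamma(e)=0$, and by (5.9) the function $\gamma$ has no nonzero local extremum. It therefore has no zero in $(0,e)$. Now (5.9) shows that $\gamma=\kappa$ and $\sigma=1+\kappa$ on $\mathbb J$, and that $(0,e)$ is a second component of $\Omega$.

The same arguments apply to this second component, and (5.10) shows that its parameters are again $a,b$. In particular, $K(t,y)=\kappa'(t)\xi(y)$ for all $t$ and all $y\ne e$, so $K$ has rank one by continuity.

Finally, put $X_i=\operatorname{sgn}(U_i-e)\,\kappa(U_i)$, an increasing function of $U_i$. We have shown that the four variables
$$\operatorname{sgn}X_1,\qquad \operatorname{sgn}X_2,\qquad |X_1|,\qquad \frac{|X_2|}{1+|X_1|}$$
are independent, and that the last two have laws $\beta'(a,b)$ and $\beta'(a,a+b)$. This is the bivariate law of Example 3.1(3) with $\theta=1-e$. ∎

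## 6. Results for arbitrary dimension

### 6.1. Proof of Theorem 3.2

Lemmas 5.3–5.6 identify $B$. It remains to show that $B$ determines $C$. We use the following fact: a continuous function that is constant along the integral curves of $d$ linearly independent $C^1$ vector fields in dimension $d$ is locally constant. Indeed, by the inverse function theorem, composing their flows reaches a neighbourhood of any starting point.

*The Gaussian and gamma ratio cases.* There is a $d$-dimensional copula $C^0$ in the same family with bivariate margin $B$. In the Gaussian case this requires $\rho>-1/(d-1)$. That inequality holds because, by (R1), the sum of the normal scores of $U_1,\dots,U_d$ has positive variance.

Both $C$ and $C^0$ satisfy (R1) and (R2). By Lemma 4.1 and symmetry, the ratio $c/c^0$ of their densities is constant along every $V_j$. The fields $(1+\kappa(u_j))V_j$ are the columns of the matrix $I+(K(u_j,u_i))_{i,j}$. Since $K$ has rank at most one, the determinant is $1+\sum_i\kappa(u_i)$. This equals $(1+(d-1)\rho)/(1-\rho)>0$ in the Gaussian case, and it is at least $1$ in the gamma ratio case. Hence $c/c^0$ is constant and $C=C^0$.

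*The Student case.* Use the chart $\varphi$ of Lemma 5.5, and let $f_d$ be the density of $(\varphi(U_i))_{i\le d}$. Here $w(x,z)=(\rho+xz)/(1+x^2)$, so the quantities
$$\zeta_i=\frac{x_i-\rho x_1}{\sqrt{1+x_1^2}},\qquad i\ge2,$$
are constant along $V_1$. By Lemma 5.2(2), the marginal density is proportional to $(1+x_1^2)^{-(\nu+1)/2}$. The conditional density of $x_i$ given $x_1$ is $(1+x_1^2)^{-1/2}$ times a function of $\zeta_i$. Lemma 4.1 thus shows that $(1+x_1^2)^{(\nu+d)/2}f_d$ is constant along $V_1$.

Let $\Sigma$ be the matrix with diagonal entries $1$ and all other entries $\rho$. Let $\Sigma'$ be the Schur complement of its first entry. Then
$$\tau(\mathbf x):=\det(\Sigma+\mathbf x\mathbf x^{\top})=(1+x_1^2)\det(\Sigma'+\boldsymbol\zeta\boldsymbol\zeta^{\top}).$$
Hence the continuous function $f_d\,|\tau|^{(\nu+d)/2}$ is constant along $V_1$, and by symmetry along every $V_j$.

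The fields $(1+x_j^2)V_j$ are the columns of $\Sigma+\mathbf x\mathbf x^\top$. Our function is therefore locally constant and positive on $\{\tau\ne0\}$, and it is zero elsewhere. The formula
$$\tau(x,\dots,x)=(1-\rho)^{d-1}\big(1+(d-1)\rho+dx^2\big)$$
shows that $\{\tau\ne0\}$ is nonempty. By connectedness, $\tau$ has no zeros and the function is constant. The same formula now gives $\rho>-1/(d-1)$. Finally,
$$f_d\propto(1+\mathbf x^\top\Sigma^{-1}\mathbf x)^{-(\nu+d)/2},$$
which is a rescaled Student $t$ density. ∎

### 6.2. Tail dependence and approximation

The theorem gives a characterization of the Gaussian copula by qualitative properties alone.

**Corollary 6.1.** *A regular exchangeable copula that is simplified along some vine, and whose upper and lower tail dependence coefficients vanish, is Gaussian. The only regular exchangeable simplified copula with bounded density is $\Pi$.*

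*Proof.* Student $t$ copulas are tail dependent [4]. In Example 3.1(3), the ratio $\mathbb P(Y_0<r)/r^b$ is bounded and has a positive limit as $r\to0$. By dominated convergence, the upper and lower coefficients are $\theta\lambda$ and $(1-\theta)\lambda$, where
$$\lambda=\mathbb E[\min(Y_1,Y_2)^b]/\mathbb E[Y_1^b]>0.$$
This proves the first assertion. A bounded density excludes tail dependence, and Gaussian copula densities are unbounded for $\rho\ne0$. ∎

Outside the three families, no choice of vine and no choice of pair-copulas, however irregular, removes the approximation error. For an exchangeable $C$ with a density, put
$$\Delta(C)=\max_{1\le|L|\le d-2}\iint d_\infty\big(C^{\mathbf s}_{ij;L},C^{\mathbf t}_{ij;L}\big)\,d\mu_{C_L}(\mathbf s)\,d\mu_{C_L}(\mathbf t).$$
Each integral depends only on $|L|$.

**Corollary 6.2.** *Let $C$ be regular and exchangeable, and suppose that it belongs to none of the families in Example 3.1. Then every copula $S$ that is simplified along some regular vine satisfies*
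$$TV(C,S)\ge\Delta(C)/12>0.$$
*Here $S$ need be neither exchangeable nor smooth.*

*Proof.* Theorem 3.2 gives $\Delta(C)>0$. Choose an edge $(i,j;L)$ of the vine of $S$ for which $|L|$ attains the maximum, and let $A$ be its pair-copula.

Replacing $\mu_{S_L}$ by $\mu_{C_L}$, while keeping the conditional laws of $S$, changes the joint law by at most $TV(C,S)$. The conditional laws of $(U_i,U_j)$ under $C$ and $S$ thus have total variation distance at most $2\,TV(C,S)$ on $\mu_{C_L}$-average.

Since copulas are Lipschitz, two bivariate distribution functions with continuous margins and uniform distance $\varepsilon$ have copulas at distance at most $3\varepsilon$ (compare the appendix of [11]). Hence
$$\int d_\infty(C^{\mathbf t}_{ij;L},A)\,d\mu_{C_L}(\mathbf t)\le6\,TV(C,S),$$
and the triangle inequality completes the proof. ∎

### 6.3. Recursive predictive distributions

Hahn, Martin and Walker [7] proposed updating a predictive density $p_{n-1}$, with distribution function $P_{n-1}$, by the rule
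$$p_n(y)=c_n\big(P_{n-1}(x_n),P_{n-1}(y)\big)\,p_{n-1}(y).\tag{6.1}$$
Here $x_n$ is the new observation and $c_1,c_2,\dots$ are fixed symmetric copula densities. This recursion is a main tool for constructing martingale posteriors [6]. It describes a Bayesian model with conditionally i.i.d. observations exactly when the sequence it generates is exchangeable. Deciding exchangeability from the predictive rule is the exchangeable case of Problem (∗) in [3].

The conjugate normal and exponential models were shown in [7] to have the form (6.1). Our theorem gives the converse and completes the list.

**Corollary 6.3.** *Let $p_0$ be positive on an open interval and zero outside it. Let the $c_n$ be positive densities of symmetric copulas of class $C^3$ on $\mathbb J^2$. The sequence with predictive densities (6.1) is exchangeable if and only if, after one increasing transformation applied to all its terms, it has the law of one of the sequences*
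$$\sqrt\rho\,N_0+\sqrt{1-\rho}\,N_i,\qquad \frac{\sqrt\rho\,N_0+\sqrt{1-\rho}\,N_i}{\sqrt{Y_0}},\qquad \frac{\varepsilon_iY_i}{Y_0}\qquad(i\ge1).$$
*Here $\rho\in[0,1)$, the $N_i$ are standard normal, the $Y_i$ and $\varepsilon_i$ are as in Example 3.1(3), and all these variables are independent.*

*Proof.* The three sequences are exchangeable. Conversely, the first $d$ observations have density
$$\prod_{j\le d}p_0(x_j)\prod_{n<j\le d}c_n\big(P_{n-1}(x_n),P_{n-1}(x_j)\big).$$
Their copula is the simplified canonical vine with $c_n$ on every edge of the $n$-th tree. If it is exchangeable, it is regular and Theorem 3.2 applies. By Section 6.1, the family and the parameters can be read off the bivariate margin, so they do not depend on $d$. The condition $\rho>-1/(d-1)$ for all $d$ gives $\rho\ge0$. ∎

## Appendix A. Supplementary material

**Lemma A.1.** *If two $C^1$ vector fields $V,W$ annihilate a $C^1$ function $G$, then so does $[V,W]$.*

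*Proof.* For smooth $G$ and a test function $\chi$, integration by parts gives
$$\int\chi\,[V,W]G=\int\Big((VG)\operatorname{div}(\chi W)-(WG)\operatorname{div}(\chi V)\Big).$$
Both sides involve only first derivatives of $G$. The identity therefore extends to $G\in C^1$ by mollification. Under the hypothesis its right side is zero. ∎

**Proof of Lemma 5.1.** Suppose that $w(x_0,e)\ne0$, and let $x$ be close to $x_0$. Follow the integral curve of $\partial_x+w\,\partial_z$ through $(x,e)$ for a short time, in the direction in which it enters $\Lambda^2$. It reaches a point $\mathbf p\in\Lambda^2$.

For $z\in\Lambda$ close to $e$, the curve through $(x,z)$ stays in $\Lambda^2$ during this time, and its endpoint tends to $\mathbf p$ as $z\to e$. Since $h$ is constant along these curves,
$$\lim_{z\to e}h(x,z)=h(\mathbf p)\in(0,1).$$
This holds for an interval of values of $x$. But $h(s,0+)=0$ and $h(s,1-)=1$ for almost every $s$, a contradiction. ∎

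**Proof of Lemma 5.2.** In the chart we have $f(x,z)\propto f_1(x)\,|\partial_zh(x,z)|$, where $f_1=|(\varphi^{-1})'|$. So $f$ is positive, symmetric and of class $C^1$. Differentiating $\partial_xh+w\,\partial_zh=0$ in $z$ gives $V_1\log|\partial_zh|=-\partial_zw$. In all three cases $\partial_zw$ depends only on $x$.

Put $W_1=(1+K(x,x))V_1$ and $W_2=(1+K(z,z))V_2$ on $\Lambda^2$. By the above and by symmetry, there is a continuous function $\mu$ with
$$W_1\log f=\mu(x),\qquad W_2\log f=\mu(z).\tag{A.1}$$
These two fields are smooth, and they are linearly independent by Lemma 4.2. Thus $\mu$ determines $f$ up to a constant factor.

By (4.3) and Theorem 4.3, $[W_1,W_2]=\partial_2K(z,x)W_1-\partial_2K(x,z)W_2$. Applying this to $\log f$ gives, in the sense of distributions,
$$\partial_z\big(K(x,z)\mu(z)\big)=\partial_x\big(K(z,x)\mu(x)\big).\tag{A.2}$$

(1) If $K\ne0$, then (A.2) says that $\mu'(x)=\mu'(z)$. So $\mu$ is affine, and by (A.1) the function $\log f$ is a quadratic polynomial. An integrable density of this form is Gaussian. Part (1) is to be read with a nonzero constant, which is the only case used; $K=0$ was treated directly in Lemma 5.3.

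(2) Equation (A.2) becomes
$$\rho\mu'(z)+x\,(z\mu(z))'=\rho\mu'(x)+z\,(x\mu(x))'.$$
Differentiating twice in $z$ gives $\mu'''=(z\mu)'''=0$, so $\mu$ is affine. Substituting back shows that $\mu(x)$ is a multiple of $x$.

Put $Q=1-\rho^2+x^2-2\rho xz+z^2$. Then
$$Q=(1+x^2)(1+z^2)\big(1-w(x,z)w(z,x)\big),$$
so $Q$ has no zeros by Lemma 4.2. As $Q(x,0)>0$ for large $x$, we get $Q>0$ and $\rho^2<1$. Since $W_1\log Q=2x/(1-\rho)$, the density $f$ is proportional to a power of $Q$. Integrability means that the exponent is $-(\nu+2)/2$ with $\nu>0$.

(3) Equation (A.2) says that $(x\mu)'$ is constant, so $\mu(x)=\mu_0+\mu_1/x$. Here $W_1=(1+x)\partial_x+z\partial_z$, and
$$W_1\log(xz)=2+1/x,\qquad W_1\log(1+x+z)=1.$$
Hence $f\propto(xz)^{a-1}(1+x+z)^{-2a-b}$ for some real $a,b$. This function is integrable on $(0,\infty)^2$ exactly when $a,b>0$. ∎
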